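\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{natbib}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\ceil}[1]{\lceil#1\rceil}
\newcommand{\OPT}{\mathrm{opt}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}

\title{A Simpler Constant-Factor Approximation for Capacitated-Cable Facility Location with Hard Facility Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In capacitated-cable facility location with hard facility capacities (H-CCFL), one opens capacitated facilities and buys cables of a fixed capacity that together carry all client demand to the open facilities. Zhao and Xiao recently gave a $2^{33}$-approximation for split demands. Their proof nests two ellipsoid algorithms, the inner of which rounds a strengthened linear relaxation. We give a shorter, combinatorial proof, with ratio $2^{27}$. Its main step packs small pieces of capacity into blocks that each fill one cable, and lets every open facility reserve blocks worth its own opening cost. An ordinary capacitated facility location algorithm can then choose the facilities. Our algorithm is deterministic and runs in polynomial time when demands and capacities are written in binary.
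\end{abstract}

\section{Introduction}\label{sec:intro}
Transport capacity, such as a truck or a cable, is usually bought in whole units, and several clients can share one unit. The best sites for facilities then depend on the network that will serve them, so the two must be planned together. \citet{ravi} formalized this as capacitated-cable facility location (CCFL) and gave a constant-factor approximation for facilities of unlimited capacity. \citet{chen} treated soft capacities, where a facility can be opened several times, and left hard capacities open.

An instance of the CCFL with hard facility capacities (H-CCFL) consists of a complete graph $G=(V,E)$ with metric costs $c:E\to\mathbb Q_{\ge0}$, clients $J\subseteq V$ with positive integer demands $d_v$, facilities $U$ located at nodes, and a positive integer $Q$. Facility $r$ has an integer capacity $b_r$ and an opening cost $\phi_r\in\mathbb Q_{\ge0}$. We must open a set $P\subseteq U$ and put $k_e$ cables on each edge $e$ so that all demand can flow to $P$, with at most $Qk_e$ on edge $e$ and at most $b_r$ ending at facility $r$. A client's demand may be split among paths and facilities. The cost to be minimized is $\sum_{r\in P}\phi_r+\sum_e c_ek_e$.

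\citet{zx} gave the first constant-factor approximation, with ratio $2^{33}$. Their proof has two layers. The global layer splits the graph into nested regions according to an edge vector, which it finds by the ellipsoid method. In each region, the local layer runs a second ellipsoid method on a relaxation with assignment, opening and edge variables. It separates or rounds a candidate point using the partial assignments of \citet{an}, a fractional transfer to groups of small facilities, and the bicriteria rounding of \citet{abrams}. Further steps restore the capacities, merge small receipts and round the flow to cables. The local layer takes up most of the proof.

\subsection{Our Results}
We reprove the theorem of Zhao and Xiao, with ratio $\Gamma=2^{27}$ (Theorem~\ref{thm:main}). Three changes shorten the proof.

\begin{enumerate}
\item We ask less of the local algorithm. It may put weights on facilities, of total at most a constant times its own cost, and exceed its cost bound by the weight that the comparison solution uses (Definition~\ref{def:local}). The global layer absorbs these weights with one extra term.
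\item With this freedom, the local problem reduces to ordinary capacitated facility location (CFL). The reduction rests on two greedy steps and one alternating-path argument (Lemma~\ref{lem:pool}). It needs no strengthened relaxation and no separation routine.
\item The edge vector is found by perceptron updates (Lemma~\ref{lem:global}), so the outer ellipsoid method and its budget search also disappear.
\end{enumerate}

Apart from standard network flow facts, we use two published results, stated in Section~\ref{sec:prelim}. One is the quota-tree approximation that Zhao and Xiao also use. The other is the CFL approximation of \citet{ptw}, which takes the place of the bicriteria rounding. Everything else is proved here.

\subsection{Related Work}
\paragraph{The global-to-local framework.}
The outline of Section~\ref{sec:global} is due to \citet{zx}, who adapt their earlier framework for covering set families \citep{zxlocal}. Lemma~\ref{lem:regions} is their Lemma~3, which builds on \citet{gw}; we include a short proof. We also take from \citet{zx} the leaves for small facilities, the bottom-up processing and its comparison with a rerouted optimum, and the use of quota trees both to group small facilities and to serve leftover demand. The weighted local guarantee and the reduction to CFL are, to our knowledge, new. The analysis of the updates in Lemma~\ref{lem:global} is the classical one of \citet{novikoff}.

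\paragraph{Capacitated facility location.}
The CFL is the case $Q=1$. Local search gives ratio $9+\varepsilon$ \citep{ptw}, later improved by \citet{zhang}, among others. Our first greedy step is the add move of such algorithms \citep{kpr}. The second was suggested by the move of \citet{ptw} that closes one facility and opens several.

\paragraph{Cable installation.}
Bundling demand along a tree is a standard device \citep{hassin,ravi}, and so is cutting a tour into pieces of equal load \citep{haimovich}. We use both in Section~\ref{sec:local}.

\section{Preliminaries}\label{sec:prelim}
We assume that the instance is feasible, and write $\OPT$ for its optimum and $d_J$ for its total demand. Several facilities may share a node, and $c(v,r)$ is the distance from $v$ to the node of facility $r$. A facility is \emph{free} if $\phi_r=0$. For an edge set $H$, let $c(H)$ be its total cost. For $x\in\mathbb Q^E$, let $c(x)=c\cdot x$, and let $x(\partial W)$ be the sum of $x_e$ over the set $\partial W$ of edges leaving $W\subseteq V$.

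We view a demand $d_v$ as $d_v$ \emph{units} and a capacity $b_r$ as $b_r$ \emph{slots}. By flow integrality, a solution matches the units to distinct slots of open facilities and joins each matched pair by a walk, its \emph{route}, so that each edge $e$ is traversed at most $Qk_e$ times. The algorithms store only counts of units and slots. Once the cables and open facilities are fixed, a maximum flow recovers the routing.

We use the following fact twice. Let $M$ and $M'$ be matchings of units to slots, where $M$ covers every unit that $M'$ covers. From each unit covered only by $M$, there starts an \emph{alternating path}, whose edges alternate between $M$ and $M'$ and which ends at a slot covered only by $M$. These paths are disjoint.

In the two results below, all numbers are written in binary. The cited ratios are $2+\varepsilon$ and $9+\varepsilon$, and we take $\varepsilon=1$.

\begin{theorem}[\citealp{friggstad}]\label{thm:quota}
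Given a graph with nonnegative edge costs and nonnegative integer node prizes, a root, and an attainable quota, one can find in polynomial time a tree that contains the root, has total prize at least the quota, and costs at most $3$ times the minimum cost of such a tree.
\end{theorem}

\begin{theorem}[\citealp{ptw}]\label{thm:cfl}
The metric CFL with split demands and nonuniform hard capacities has a polynomial-time $10$-approximation. Here the cost is the total opening cost plus the sum, over all demand, of the distance to the facility serving it.
\end{theorem}

For integer data, we may take the assignment in Theorem~\ref{thm:cfl} to be integral. We call an H-CCFL instance \emph{normal} if
\begin{itemize}
\item[(N1)] every facility that is not free has capacity divisible by $Q$, and
\item[(N2)] the node of each client $v$ has a facility whose capacity is divisible by $Q$ and at least $d_v$.
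\end{itemize}

\begin{lemma}\label{lem:normal}
For a constant $\rho$, a polynomial-time $\rho$-approximation for normal instances gives a polynomial-time $2\rho$-approximation for all instances.
\end{lemma}
\begin{proof}
For each facility $r$, reduce its capacity to $Q\floor{b_r/Q}$, and put a free facility of capacity $b_r\bmod Q$ on a new leaf $r'$, joined to the node of $r$ by an edge of cost $\phi_r$. Take the shortest-path metric. The optimum at most doubles, since an open facility $r$ can pass its excess to $r'$ on one cable. Conversely, given a solution of the new instance, move every cable end at $r'$ to the node of $r$. If $r'$ receives demand, then some cable ends at $r'$, so the move saves at least $\phi_r$, which pays for opening $r$.

For (N2), also put a facility of capacity $Q\ceil{d_v/Q}$ at each client $v$, with opening cost $2\rho(\sum_r\phi_r+d_J\max_ec_e)+1$. This exceeds $2\rho\,\OPT$, so a $\rho$-approximate solution opens none of these facilities.
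\end{proof}

\section{Global-to-Local Reduction via Trees}\label{sec:global}
We reduce the problem to instances in which a given tree connects the clients. An edge vector $x$ serves as a guess for the edges of an optimal solution. From $x$ we build nested regions and solve them from the inside out. If the result is expensive, it tells us how to move $x$ closer to the optimum.

\subsection{Trees and Small Cuts}
In a laminar family of node sets, called \emph{regions}, the \emph{core} $S_R$ of a region $R$ is the set of its nodes that lie in no smaller region.

\begin{lemma}[Regions]\label{lem:regions}
Given $x\in\mathbb Q_{\ge0}^E$ and a rational $\delta>0$, we can find in polynomial time a laminar family of regions covering $V$, and for each region $R$ a tree $T_R$ with node set $S_R$ (empty if $S_R$ is), such that $x(\partial R)<\delta$ for all $R$ and $\sum_Rc(T_R)\le2c(x)/\delta$.
\end{lemma}
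\begin{proof}
Start with singleton clusters, an empty forest $F$, and $y=0$. A cluster $W$ is \emph{active} if $x(\partial W)\ge\delta$. Raise $y_W$ at unit rate for all current active clusters. When an edge $e$ leaving one of them satisfies $\sum_{W:e\in\partial W}y_W=c_e$, add $e$ to $F$ and merge the two clusters it joins. Stop when no current cluster is active. Then
\[
\delta\sum_Wy_W\le\sum_Wy_W\,x(\partial W)=\sum_ex_e\sum_{W:e\in\partial W}y_W\le c(x).
\]
Set $H=F$. While exactly one edge of $H$ leaves some inactive cluster, past or present, delete that edge. The regions are the inactive clusters that no edge of the final $H$ leaves. They are laminar, and they cover $V$ because they include the final clusters.

At any moment of the growth, contracting the current clusters turns $H$ into a forest in which no inactive cluster has degree one. So the active clusters have average degree at most two, and $c(H)=\sum_Wy_W|H\cap\partial W|\le2\sum_Wy_W\le 2c(x)/\delta$.

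It remains to show that the nonempty cores are the components of $H$. No edge of $H$ leaves a core, since none leaves a region. Two nodes $u,v$ of one core are joined by a path in $F$. Suppose that an edge of this path was deleted, and let $W$ be the cluster responsible for the first such deletion. The path crosses $\partial W$ exactly once, so $W$ is a region containing exactly one of $u$ and $v$. This is impossible, since nodes of one core lie in the same regions.
\end{proof}

\subsection{Global-to-Local Reduction}
For weights $w$ on the facilities and a solution $\Sigma$, let $w(\Sigma)$ be the total weight of the facilities open in $\Sigma$.

\begin{definition}[Local algorithm]\label{def:local}
Let $\alpha,\beta,\theta$ be positive integers. An \emph{$(\alpha,\beta,\theta)$-local algorithm} takes a normal instance and a tree $T$ containing all clients. In polynomial time, it returns a feasible solution, of cost $A$, and weights $w_r\ge0$ that vanish on the facilities located on $T$, such that $\sum_rw_r\le\theta A$ and
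\[
A\le\alpha\,\cost(\Sigma)+\beta\,c(T)+w(\Sigma)\qquad\text{for every feasible solution }\Sigma.
\]
\end{definition}

In the rest of this section, we assume such an algorithm and set $\gamma=1+\alpha+\theta$ and $\kappa=4\beta\gamma$. We fix a normal instance and an optimal solution $\Sigma^*$. Let $x^*\in\{0,1\}^E$ indicate the edges on which $\Sigma^*$ has a cable, so that $c(x^*)\le\OPT$.

\begin{lemma}[One pass]\label{lem:pass}
Given $x\in\mathbb Q_{\ge0}^E$, we can compute in polynomial time a feasible solution, of cost $A$, and a vector $p\in[0,\gamma A]^E$ such that
\begin{equation}\label{eq:pass}
p\cdot x\le A/2\qquad\text{and}\qquad A\le\alpha\,\OPT+\kappa\,c(x)+p\cdot x^*.
\end{equation}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:regions} with $\delta=1/(2\gamma)$, so that $\beta\sum_Rc(T_R)\le\kappa\,c(x)$.

\paragraph{Processing the regions.}
Take the regions in order of increasing size. For region $R$, call the local algorithm on $G[R]$ with the tree $T_R$, the clients in $S_R$, and the unused slots in $R$, where facilities opened by earlier calls are now free. This instance is normal, because a facility that is not free is untouched, and so is every facility in $S_R$. Let $A_R$ be the cost and $w^R$ the weights returned; both are zero if $S_R$ has no client. Together, the calls give a feasible solution of cost $A=\sum_RA_R$.

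\paragraph{The vector $p$.}
For each region $R$ and each edge $e$, define
\[
\mu_R=(1+\alpha)A_R+\sum_{R'}\ \sum_{r\text{ located in }S_R}w^{R'}_r,\qquad p_e=\sum_{R:\,e\in\partial R}\mu_R.
\]
Then $\sum_R\mu_R\le\gamma A$. Hence $p_e\le\gamma A$ and $p\cdot x=\sum_R\mu_R\,x(\partial R)\le\delta\gamma A=A/2$.

\paragraph{Comparing with the optimum.}
Call a region \emph{crossed} if a cable of $\Sigma^*$ leaves it, and \emph{uncrossed} otherwise. Fix an uncrossed region $R$. Let $D_R$ be $R$ minus all uncrossed regions strictly inside it, and let $\C_R$ be the family of regions strictly inside $R$ that meet $D_R$. All regions in $\C_R$ are crossed, and $D_R$ is the union of their cores and $S_R$. No cable of $\Sigma^*$ leaves $D_R$. So the part of $\Sigma^*$ inside $D_R$ serves all units there; let $\OPT_R$ be its cost.

Let $M$ be the matching of this part, and let $M'$ be the union of the matchings made by the calls for $\C_R$. Then $M'$ covers exactly the units in $D_R\setminus S_R$. The alternating path from a unit in $S_R$ ends at a slot in $D_R$ that $M'$ does not cover. This slot is still unused at the call for $R$, since every earlier region meeting $D_R$ is in $\C_R$. Send the unit to this slot by concatenating the routes along its alternating path. Each route lies in $R$ and is used at most once. So the instance for $R$ has a solution of cost at most $\OPT_R+\sum_{R'\in\C_R}A_{R'}$ that opens only facilities in $D_R$. Definition~\ref{def:local} gives
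\[
A_R\le\alpha\,\OPT_R+\beta\,c(T_R)+\alpha\sum_{R'\in\C_R}A_{R'}+\sum_{R'\in\C_R}\ \sum_{r\text{ located in }S_{R'}}w^R_r.
\]
As $R$ ranges over the uncrossed regions, the sets $D_R$ are disjoint, and so are the families $\C_R$. We sum these inequalities and add $A_{R'}$ to both sides for every crossed region $R'$. This yields
\[
A\le\alpha\,\OPT+\kappa\,c(x)+\sum_{R'\text{ crossed}}\mu_{R'}\le\alpha\,\OPT+\kappa\,c(x)+p\cdot x^*.\qedhere
\]
\end{proof}

\begin{lemma}[Global-to-local reduction]\label{lem:global}
If an $(\alpha,\beta,\theta)$-local algorithm exists, then normal instances have a polynomial-time $4(\alpha+\kappa)$-approximation.
\end{lemma}
\begin{proof}
By trying all values, we may assume that we know the largest cost $t\le\OPT$ of an edge with $x^*_e=1$ (with $t=0$ if there is none). Let $E_t=\{e:c_e\le t\}$, $m=|V|^2$ and $\eta=1/(4\gamma^2m)$. Start with $x=0$, and repeat the following $16\gamma^2m^2+1$ times. Apply Lemma~\ref{lem:pass} to $x$, and stop if $A=0$. Otherwise, put $a=(p-\kappa c)/A$ and update
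\[
x_e\leftarrow\max\{0,\ x_e+\eta a_e\}\qquad(e\in E_t).
\]
Return the cheapest solution found. A pass depends on $x$ only through its choice of regions and trees, so the encoding length of $a$ has a polynomial bound that does not depend on $x$. Hence $x$ keeps polynomial length, and the running time is polynomial.

Suppose that every pass has $A>4(\alpha+\kappa)\OPT$. By \eqref{eq:pass},
\[
(p-\kappa c)\cdot(x^*-x)\ge A/2-\alpha\,\OPT-\kappa\,c(x^*)>A/4,
\]
so $a\cdot(x^*-x)>1/4$. Both $x$ and $x^*$ vanish outside $E_t$. On $E_t$ we have $\kappa c_e\le A$, and so $|a_e|\le\gamma$. Taking the maximum with zero does not move $x$ away from $x^*$. Each update therefore decreases $\|x-x^*\|^2$ by at least $\eta/2-\eta^2\gamma^2m=1/(16\gamma^2m)$. This is impossible, since initially $\|x-x^*\|^2\le m$.
\end{proof}

\section{Local Cable Construction}\label{sec:local}
We now construct a local algorithm. Fix a normal instance and a tree $T$ containing its clients, and let $\tau=c(T)$.

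\paragraph{Overview of the local algorithm.}
Along $T$, we can cheaply bundle demand and capacity into multiples of $Q$. Small pieces of capacity away from $T$ must be collected by other trees, called blocks. Given a pool of disjoint blocks, we are left with a CFL instance (Section~\ref{sec:blocks}). The difficulty is that a good solution $\Sigma$ may group these pieces differently. We pay for the pieces that $\Sigma$ takes from the pool through the weights, and model its other pieces by penalties (Section~\ref{sec:relaxed}). We then choose the pool so that penalties can be avoided at a constant-factor loss (Section~\ref{sec:pool}).

\subsection{Loads and Blocks}\label{sec:blocks}
At each facility $r$, call $Q\floor{b_r/Q}$ of the slots \emph{bulk} slots. The remaining slots are \emph{near} if $r$ is located on $T$, and \emph{far} otherwise. By (N1), near and far slots belong to free facilities.

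\paragraph{Gathering.}
Root $T$ at a node $o$. From the leaves up, each node other than $o$ keeps a multiple of $Q$ of the units it holds and passes the rest, fewer than $Q$, to its parent. Do the same with the near slots. At $o$, set aside fewer than $Q$ units, and add at least $Q$ but fewer than $2Q$ \emph{dummy} slots, so that both counts become multiples of $Q$. The units at each node now form groups of $Q$, which we call \emph{loads}.

\paragraph{The CFL instance.}
Each load is one unit of CFL demand, and assignment costs are given by $c$. There are two kinds of \emph{base facilities}. Each $r\in U$ gives one with capacity $\floor{b_r/Q}$ and opening cost $\phi_r$. Each node of $T$ gives a free one, whose capacity is the number of near and dummy slots it holds, divided by $Q$. By (N2), the base facilities can serve all loads.

A \emph{block at $v$} consists of $Q$ far slots and a tree containing $v$ and the nodes of these slots. We treat a block $B$ as a facility at $v$ of capacity one, whose opening cost $c(B)$ is the cost of its tree. A \emph{pool} $\B$ is a set of blocks with no slot in common, and $c(\B)$ is their total cost. A pool has at most $|U|$ blocks, since each facility has fewer than $Q$ far slots. Let $\I_\B$ be the CFL instance with the base facilities and the blocks of $\B$.

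\begin{lemma}\label{lem:convert}
A solution $Y$ of $\I_\B$ can be turned in polynomial time into a feasible H-CCFL solution whose cost $A$ satisfies $\cost(Y)\le A\le\cost(Y)+5\tau+9\,\cost(\Sigma)$ for every feasible solution $\Sigma$.
\end{lemma}
\begin{proof}
Open the facilities whose base facilities are open in $Y$, and all free facilities. Buy one cable from each load to the facility serving it, one cable on each edge of each open block, and two cables on each edge of $T$. This costs $\cost(Y)+2\tau$. A unit moves along $T$ as in the gathering and crosses the cable of its load. It then takes a bulk slot, follows the tree of a block to a far slot, or retraces the path of a near slot. Only the units set aside or given dummy slots remain unserved. Their number $\Delta$ is less than $3Q$.

To serve them, give the edges of $T$ cost zero, and attach for each facility $r$ a leaf with prize $b_r$ by an edge of cost $\phi_r$. Apply Theorem~\ref{thm:quota} with root $o$ and quota $d_J$. The routes of $\Sigma$, the leaves of the facilities they end at, and $T$ form a connected graph that meets the quota, so the tree returned costs at most $3\,\cost(\Sigma)$. The facilities whose leaves it contains have at least $d_J$ slots, of which at least $\Delta$ are unused. Open these facilities, and buy three cables on each edge of $G$ that lies in this tree or in $T$. This serves the remaining units at an extra cost of at most $3\tau+9\,\cost(\Sigma)$.
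\end{proof}

\subsection{Relaxed Solutions}\label{sec:relaxed}
For a pool $\B$, let $\lambda_\B(v)$ be the minimum cost of a block at $v$ that shares no slot with $\B$. If fewer than $Q$ far slots lie outside $\B$, then $\lambda_\B=\infty$ everywhere. Clearly $\lambda_\B(u)\le c(u,v)+\lambda_\B(v)$, and $\lambda_\B$ does not decrease when $\B$ grows. A \emph{relaxed solution} of $\I_\B$ may leave loads unserved, paying the penalty $\lambda_\B(v)$ for each unserved load at $v$.

For $r\in U$, let $n_{r,B}$ be the number of its slots in block $B$, and define
\[
w^\B_r=\frac2Q\sum_{B\in\B}n_{r,B}\,c(B).
\]
These weights sum to $2c(\B)$ and vanish on the facilities located on $T$.

\begin{lemma}\label{lem:relaxed}
For every pool $\B$ and every feasible H-CCFL solution $\Sigma$, the instance $\I_\B$ has a relaxed solution of cost at most $3\,\cost(\Sigma)+5\tau+w^\B(\Sigma)$.
\end{lemma}
\begin{proof}
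Let $\Phi$ and $C$ be the opening and cable costs of $\Sigma$. Open the base facilities of the facilities open in $\Sigma$, and all free base facilities, at cost $\Phi$. Since blocks have capacity one, we can charge the opening cost of a block per load served. Assigning the loads to open base facilities, blocks and penalties is then a transportation problem with integer supplies and capacities. So it suffices to give a fractional assignment, in which each unit that was not set aside counts as $1/Q$ of a load.

For such a unit $u$, let $\ell_u$ be the distance, after the gathering, from $u$ to its slot in $\Sigma$. The routes of $\Sigma$ have total length at most $QC$. The gathering moves the units, and likewise the slots, by a total distance of at most $Q\tau$. Hence $\sum_u\ell_u/Q\le C+2\tau$. We assign $u$ according to its slot.
\begin{enumerate}
\item If the slot is bulk or near, assign $u$ to the base facility holding it, at cost $\ell_u/Q$.
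\item If the slot lies in a block $B\in\B$, assign $u$ to $B$. Including the charge for opening $B$, this costs at most $(\ell_u+2c(B))/Q$. The terms $2c(B)/Q$ sum to at most $w^\B(\Sigma)$.
\item The remaining units have far slots outside $\B$. The routes of $\Sigma$ and $T$ form a connected graph, so some closed walk of length at most $2(C+\tau)$ visits all these slots. List the slots in the order of their first visits, and cut the list into runs of $Q$ and a last run of fewer than $Q$. Suppose a full run spans a part of the walk of length $L$. Then it forms a block of cost at most $L$ at each of its nodes, so each of its units $u$ can pay a penalty of at most $(\ell_u+L)/Q$. The terms $L/Q$ sum to at most $2(C+\tau)$. The units of the last run take dummy slots at $o$, at a total cost of at most $\tau$.
\end{enumerate}
No slot is used twice, so all capacities are respected. The total cost is at most $\Phi+(C+2\tau)+w^\B(\Sigma)+2(C+\tau)+\tau$.
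\end{proof}

\subsection{Choosing the Pool}\label{sec:pool}
By Theorem~\ref{thm:quota}, with the numbers of far slots outside $\B$ as prizes and with quota $Q$, we can compute a block at $v$ that shares no slot with $\B$ and costs at most $3\lambda_\B(v)$, if there is one. We call it a \emph{new block at $v$}. The next lemma is the key step. It uses an arbitrary solution as a fallback, and the cost of that solution enters only the bound on the pool.

\begin{lemma}[Reserving blocks]\label{lem:pool}
Given a pool $\B_0$ and a solution $Y_0$ of $\I_{\B_0}$ that opens all blocks of $\B_0$, we can compute in polynomial time a pool $\B$ such that $c(\B)\le2\,\cost(Y_0)$ and the optimum of $\I_\B$ is at most $15\,\cost(Z)$ for every relaxed solution $Z$ of $\I_\B$.
\end{lemma}
\begin{proof}
Start with $\B=\B_0$ and $Y=Y_0$, and perform two steps.
\begin{description}
\item[Add.] For each node $v$, test whether opening a new block at $v$ and reassigning the loads optimally lowers the cost of $Y$. If so, add the block to $\B$, update $Y$, and repeat. Stop when no node passes the test.
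\item[Reserve.] Now keep $Y$ fixed. For each facility $j$ open in $Y$, whether a base facility or a block, let $\phi_j$ be its opening cost. Compute new blocks at the node of $j$ one at a time, add them to $\B$, and call them \emph{reserved for $j$}. Stop when there is no new block, or when the next one would bring the total cost reserved for $j$ above $\phi_j$. In the latter case, that block is \emph{rejected} and is not added.
\end{description}
Both steps take polynomial time, since a pool has at most $|U|$ blocks. The blocks open in $Y$ cost at most $\cost(Y)\le\cost(Y_0)$ in total, and so do the reserved blocks. Thus $c(\B)\le2\,\cost(Y_0)$.

Let $\lambda=\lambda_\B$ for the final pool, and let $Z$ be a relaxed solution of finite cost. If $\lambda=\infty$, then $Z$ serves all loads and we are done. Otherwise, new blocks existed throughout, and every block computed at a node $v$ costs at most $3\lambda(v)$.

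\paragraph{Alternating paths.}
Regard a facility of capacity $k$ as $k$ seats, and $Y$ and $Z$ as matchings of loads to seats. For each load $u$ unserved in $Z$, consider the alternating path $\pi$ from $u$. Let $y_\pi$ be the total length of its $Y$-edges. Let $z_\pi$ be the total length of its $Z$-edges plus the penalty $\lambda(u)$.

At the end of the Add step, we could have opened a new block for $u$ at its node and moved the other loads of $\pi$ to their seats in $Z$, all of which are seats used by $Y$. This would not have lowered the cost, so $y_\pi\le3\lambda(u)+(z_\pi-\lambda(u))\le3z_\pi$. If $\pi$ ends at a seat of facility $j$, then the triangle inequality along $\pi$ gives $\lambda(j)\le y_\pi+z_\pi\le4z_\pi$. Hence
\begin{equation}\label{eq:reserve}
\text{every block reserved or rejected for $j$ costs at most }12z_\pi.
\end{equation}

\paragraph{Removing the penalties.}
Modify $Z$ by replacing the $Z$-edges of every path $\pi$ with its $Y$-edges. All loads are now served, and each term $z_\pi$ is replaced by $y_\pi\le3z_\pi$. However, the last seats of the paths may belong to facilities that are closed in $Z$. Consider a facility $j$ at which $k\ge1$ paths end. It is open in $Y$, so it took part in the Reserve step.

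If at least $k$ blocks reserved for $j$ are closed in $Z$, open $k$ of them and use them in place of the $k$ last seats. They lie at the node of $j$, so no assignment cost changes. By \eqref{eq:reserve}, they cost at most $\sum_\pi12z_\pi$, summed over these $k$ paths.

Otherwise, open $j$. The cost $\phi_j$ is less than the total cost of the blocks reserved or rejected for $j$. At most $k-1$ of the reserved blocks are closed in $Z$. By \eqref{eq:reserve}, these and the rejected block cost at most $\sum_\pi12z_\pi$. The other reserved blocks are open in $Z$, and we charge their opening costs a second time.

Each reserved block belongs to one facility $j$, so the opening cost of $Z$ is paid at most twice. Each $z_\pi$ is paid at most $3+12=15$ times, and all other assignment costs are unchanged. The resulting solution of $\I_\B$ costs at most $15\,\cost(Z)$.
\end{proof}

\subsection{Cost Analysis and Proof of the Main Theorem}
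\begin{lemma}[Local approximation]\label{lem:local}
There is a $(909,1505,1200)$-local algorithm.
\end{lemma}
\begin{proof}
Let $Y_0$ be any integral solution of $\I_\emptyset$. Apply Lemma~\ref{lem:pool} to $Y_0$ and its open blocks, obtaining a pool $\B$, and apply Theorem~\ref{thm:cfl} to $\I_\B$, obtaining $Y_1$. If $\cost(Y_1)<\cost(Y_0)/2$, replace $Y_0$ by $Y_1$ and repeat. The number of repetitions is polynomial, because the initial cost has polynomial encoding length and all costs are multiples of $1/N$, where $N$ is the product of the denominators in the input.

When the loop stops, return the solution that Lemma~\ref{lem:convert} builds from $Y_0$, of cost $A$, and the weights $w=300\,w^\B$ for the last pool $\B$. These weights vanish on $T$, and their sum is $600\,c(\B)\le1200\,\cost(Y_0)\le1200A$. For every feasible solution $\Sigma$, Theorem~\ref{thm:cfl} and Lemmas~\ref{lem:pool} and~\ref{lem:relaxed} give
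\[
\cost(Y_0)\le2\,\cost(Y_1)\le2\cdot10\cdot15\,\bigl(3\,\cost(\Sigma)+5\tau+w^\B(\Sigma)\bigr).
\]
By Lemma~\ref{lem:convert}, $A\le909\,\cost(\Sigma)+1505\,\tau+w(\Sigma)$.
\end{proof}

\begin{theorem}\label{thm:main}
The H-CCFL with split demands has a deterministic polynomial-time $\Gamma$-approximation with $\Gamma=2^{27}$, for arbitrary integer demands and capacities written in binary.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:local}, we can apply Lemma~\ref{lem:global} with $\alpha=909$, $\gamma=2110$ and $\kappa=4\cdot1505\cdot2110=12{,}702{,}200$. By Lemma~\ref{lem:normal}, the ratio for general instances is $8(\alpha+\kappa)=101{,}624{,}872<2^{27}$.
\end{proof}

\section{Applications}
The reductions of \citet[Theorems~2--4]{zx} use an H-CCFL algorithm only through its ratio, so they apply unchanged with $\Gamma=2^{27}$. They give ratio $3\Gamma$ for the airport and railway problem and $6\Gamma$ for multiple-depot split delivery vehicle routing. They also give ratio $20\Gamma$ for capacitated location routing with hard depot capacities, provided that each depot capacity is at least the vehicle capacity.

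\end{document}
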